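\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Low-temperature thermopower of the one-dimensional\\
Hubbard model at arbitrary coupling and filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficient of $T$ in the thermopower of the repulsive Hubbard chain is
expressed exactly through ground-state quantities, for every interaction
strength and every metallic filling, starting from the Bethe-ansatz Drude
weights. Below half filling the spinon term is shown to be always
electron-like, which removes the positive peak predicted earlier at strong
coupling. The total changes sign at a doping $U/(2\pi^2t)$ for weak coupling
and $(t/U)^{1/2}$ for strong coupling. The full strong-coupling crossover to
the Heikes limit, and the low-temperature thermopower in a magnetic field,
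are also obtained.
\end{abstract}
\maketitle

The low-temperature entropy of a one-dimensional metal is shared between its
charge and spin modes, and the thermopower $S$ measures how much of each share
moves with an electric current. For the Hubbard chain, $S$ has long been known
at infinite repulsion, where the spins are free \cite{beni}, and at weak
coupling near half filling, where they can be ignored \cite{schulz}. Stafford
\cite{stafford} included the spinons in two limits, small doping and strong
coupling. He predicted a positive low-temperature peak, and left the full
temperature dependence of the spin term as an open problem. Transport in the
doped chain was later recognized to be ballistic \cite{znp}. Calculations on
short chains \cite{zp,pmsh} show a change of sign with doping, but have
difficulty reaching the regime $S\propto T$. Generalized hydrodynamics now
gives the Drude weights in terms of infinitely many coupled integral equations
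\cite{ghd}. Luo {\em et al.} \cite{luo} expanded them about the charge and spin
Fermi points, dropping the longer spin strings, and discussed the Seebeck
effect. That truncation requires a magnetic field large compared with $T$. In
zero field the spin Fermi points are at infinity and strings of every length
are thermally populated. Explicit results are available for liquids with a
single mode \cite{single}, and for the continuum Fermi gas, where Galilean
invariance makes $S$ the entropy per unit charge \cite{yin}.

In this letter we sum over all the strings and find $\lim_{T\to0}S/T$ in zero
field at arbitrary coupling and filling, Eq.~(\ref{main}). We prove that its
spinon term has a fixed sign, and locate the zero of the total at weak and at
strong coupling. The holon terms of Ref.~\cite{stafford} are recovered, but its
spinon terms need correction. We then solve the strong-coupling crossover
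problem and extend the low-temperature result to finite fields. We take three
results from the literature: the thermodynamic Bethe ansatz (TBA), the
hydrodynamic formula for the Drude weights, and the low-temperature entropy.
Our formulas are exact in the same sense as these.

Let $J_N$ be the particle current, $J_Q$ the heat current, and $-e$ the charge
of the electron. In a ballistic system the time integrals in the Kubo formula
grow linearly, and their ratio is
\begin{equation}
S=-\frac{\alpha}{eD},\qquad
D=\frac{\overline{\langle J_N(t)J_N\rangle}}{T},\qquad
\alpha=\frac{\overline{\langle J_Q(t)J_N\rangle}}{T^2}.
\label{kubo}
\end{equation}
The bar denotes the long-time average per site of the infinite chain. We set
$k_B=\hbar=1$.

We consider the chain with hopping $t=1$, repulsion $U=4u>0$, chemical
potential $\mu$, and Zeeman energy $-h(N_\uparrow-N_\downarrow)$. The field is
uniform, and $J_Q$ includes the Zeeman energy. Because $S(2-n)=-S(n)$, we take
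the density to be $0<n<1$ and write $\delta=1-n$. Define
\[
\theta=\frac{2\pi}{U},\qquad G(x)=\frac{\theta}{2\pi}\sech\theta x,\qquad
R(x)=\int\frac{d\omega}{2\pi}\frac{\ee^{i\omega x}}{1+\ee^{2u|\omega|}},
\]
and $\epsilon^\pm=\pm T\ln(1+\ee^{\pm\epsilon/T})$. The $k$-$\Lambda$ strings
cost at least the Mott gap and give exponentially small corrections. The dressed
energies of the real pseudomomenta, $\epsilon_c(k)$, and of the spin strings,
$\epsilon_m(\Lambda)$ with $m\geq1$, obey \cite{takahashi,book}
\begin{align}
\epsilon_c(k)&=-2\cos k-\mu
+\int_{-\pi}^{\pi}\!dk'\cos k'\,R(\sin k-\sin k')\,\epsilon_c^-(k')
-(G*\epsilon_1^+)(\sin k),\label{tbac}\\
\epsilon_m&=\delta_{m1}\,d+G*(\epsilon_{m-1}^++\epsilon_{m+1}^+),\qquad
d(\Lambda)=\int_{-\pi}^{\pi}\!dk\cos k\,G(\Lambda-\sin k)\,\epsilon_c^-(k),
\label{tbas}
\end{align}
with $\epsilon_0^+=0$ and $\epsilon_m/m\to2h$. The grand potential per site is
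$\int\epsilon_c^-dk/2\pi$. Each species $a=c,1,2,\ldots$, with rapidity
$\lambda$, has an occupation $\nu_a=(1+\ee^{\epsilon_a/T})^{-1}$, a total
density of states $\rho_a$, a velocity $w_a=\epsilon_a'/(2\pi\rho_a)$, and a
dressed charge $\xi_a=-\partial_\mu\epsilon_a$. Both $\rho_m$ and $\xi_m$ solve
the linear system
\begin{equation}
Y_m=\delta_{m1}\,Y^{\rm src}
+G*\{(1-\nu_{m-1})Y_{m-1}+(1-\nu_{m+1})Y_{m+1}\},\qquad Y_0=0.
\label{linear}
\end{equation}
Their sources are $\int dk\,G(\Lambda-\sin k)\nu_c\rho_c$ and
$\int dk\cos k\,G(\Lambda-\sin k)\nu_c\xi_c$, respectively.

According to Ref.~\cite{ghd},
$\overline{\langle J_i(t)J_j\rangle}=\sum_a\int d\lambda\,
\rho_a\nu_a(1-\nu_a)w_a^2\,q_{a,i}\,q_{a,j}$, where $q_{a,i}$ is the derivative
of $\epsilon_a/T$ with respect to the Lagrange multiplier of the $i$th charge.
This derivative is $\xi_a$ for particle number and
$\epsilon_a-T\partial_T\epsilon_a$ for heat. Hence
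\begin{equation}
\alpha=\sum_a\int d\lambda\,\rho_aw_a^2\,\xi_a\,\partial_T\nu_a,\qquad
D=\sum_a\int d\lambda\,\rho_aw_a^2\,\xi_a\,\partial_\mu\nu_a ,
\label{ghd}
\end{equation}
with $T$, $\mu$, $h$ as the independent variables.

The answer will involve only the zero-field ground state, in which the
pseudomomenta fill $|k|<Q$. Put $b=\sin Q$, and for any function $F$ define
$\hat F$ and $[F]$ by
\begin{equation}
\hat F(x)=F(x)+\int_{-b}^{b}dy\,R(x-y)\hat F(y),\qquad [F]\equiv\hat F(b).
\label{dress}
\end{equation}
Square brackets will have only this meaning. Since $R>0$ and $\int R=1/2$,
iteration converges and preserves positivity. Let $L(x,y)$ be the resolvent
kernel, $\ell=L(b,-b)$, and $L^\pm=L(b,b)\pm\ell$. Differentiation of
Eq.~(\ref{dress}) gives
\[
\partial_b\hat F=L(x,b)\hat F(b)+L(x,-b)\hat F(-b),\qquad
\partial_x\hat F=\widehat{F'}-L(x,b)\hat F(b)+L(x,-b)\hat F(-b).
\]
For $F$ and $H$ both even (upper sign) or both odd (lower sign), these yield
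flow equations of the type introduced by Krein \cite{krein},
\begin{equation}
\frac{d[F]}{db}=[F']\pm2\ell\,[F],\qquad
\frac{d}{db}\int_{-b}^{b}H\hat F\,dx=2[H][F].
\label{flow}
\end{equation}
We shall need $\xi=[1]$, $f_+=[\cosh\theta x]$, and $f_-=[\sinh\theta x]$. They
satisfy
\begin{equation}
\theta\int_{-b}^{b}\hat1(x)\cosh\theta x\,dx=2\xi f_-,
\label{X}
\end{equation}
because both sides vanish at $b=0$ and have derivative $2\theta\xi f_+$. The
ground-state dressed charge is $\xi_c(k)=\hat1(\sin k)$. The density
$\rho=\rho_c$ solves the Lieb-Wu equation \cite{lw,book}
\[
\rho(k)=\frac1{2\pi}+\cos k\int_{-Q}^{Q}dk'\,R(\sin k-\sin k')\rho(k'),
\]
and $\epsilon_c'$ solves the same equation with $2\sin k$ in place of
$1/2\pi$. One has $n=\int_{-Q}^Q\rho\,dk$ and $dn/dQ=2\rho(Q)\xi$. The holon and
spinon velocities are \cite{book}
\begin{equation}
v_c=w_c(Q),\qquad
v_s=\frac{1}{2\pi P}\int_{-Q}^{Q}\!dk\,\epsilon_c'\sinh(\theta\sin k),\qquad
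P\equiv\int_{-Q}^{Q}\!dk\,\rho\cosh(\theta\sin k).
\label{vel}
\end{equation}

The sum over strings in Eq.~(\ref{ghd}) can be done because of two facts. The
first is an identity valid at any temperature. Let
$\psi_m=(\epsilon_m^+)'=(1-\nu_m)\epsilon_m'$. Then
$(\epsilon_m')^2\partial_T\nu_m=\psi_m\partial_T\epsilon_m'
-\epsilon_m'\partial_T\psi_m$. On the right-hand side, insert
$\epsilon_m'=\delta_{m1}d'+G*(\psi_{m-1}+\psi_{m+1})$, integrate over $\Lambda$,
and sum over $m$. As $G$ is even, the terms containing it cancel between
neighboring $m$. Nothing is left at $m=\infty$, where $\psi_m\to0$. One
integration by parts gives
\begin{equation}
\sum_{m\geq1}\int d\Lambda\,(\epsilon_m')^2\,\partial_T\nu_m
=\int d\Lambda\,\bigl(d''\,\partial_T\epsilon_1^+
-\epsilon_1^+\,\partial_Td''\bigr).
\label{sumrule}
\end{equation}

The second fact is that $\xi_m/\rho_m$ becomes a constant at low temperature.
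Let $T\to0$ at fixed $U$ and $n$, with $h=0$ or $h=O(T)$. (Our error estimates
ignore factors of $\ln T$.) Since $\epsilon_1=d+O(T)$ and $d<0$, the functions
$1-\nu_1$ and $\epsilon_1^+/T$ are $O(\ee^{d/T})$. They are therefore confined
to the region $\ee^{-\theta|\Lambda|}\lesssim T$, with a doubly exponential
cutoff. In that region
$G(\Lambda-x)=(\theta/\pi)\ee^{-\theta|\Lambda-x|}\{1+O(T^2)\}$ for $|x|\leq1$.
The pseudomomentum integrals also differ from their ground-state values by
$O(T^2)$. With this relative accuracy, Eqs.~(\ref{X}) and (\ref{vel}) give
\begin{equation}
d=-2Pv_s\,\ee^{-\theta|\Lambda|},\qquad
\rho^{\rm src}=\frac{\theta P}{\pi}\,\ee^{-\theta|\Lambda|},\qquad
\xi^{\rm src}=\frac{2\xi f_-}{\pi}\,\ee^{-\theta|\Lambda|},
\label{tails}
\end{equation}
where $d$ was integrated by parts using $\epsilon_c(\pm Q)=0$. Similarly, the
last term of Eq.~(\ref{tbac}) contains
\begin{equation}
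(G*\epsilon_1^+)(x)=\phi\cosh\theta x+O(T^4),\qquad
\phi=\frac\theta\pi\int d\Lambda\,\ee^{-\theta|\Lambda|}\epsilon_1^+=O(T^2).
\label{phi}
\end{equation}
The source in Eq.~(\ref{linear}) reaches the strings $m\geq2$ only after
multiplication by $1-\nu_1$, and the $m=1$ terms of Eq.~(\ref{ghd}) contain the
same factor. Only the tails (\ref{tails}) matter, and they are proportional to
each other. By linearity we may set $\xi_m/\rho_m=2\xi f_-/(\theta P)$ for all
$m$ and $\Lambda$. Physically, an electric field translates all the spin
distributions rigidly in $\Lambda$. Now
$\rho_mw_m^2\xi_m=(\xi_m/\rho_m)(\epsilon_m'/2\pi)^2$, so Eq.~(\ref{sumrule})
applies. In it $d''=\theta^2d$, and the term with $\partial_Td''$ is $O(T^3)$.
The strings thus contribute
\begin{equation}
\alpha_{\rm str}=-\frac{\xi f_-v_s}{\pi}\,\partial_T\phi+O(T^3).
\label{astr}
\end{equation}
The same identity with $\partial_\mu$ in place of $\partial_T$ shows that they
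contribute $O(T^2)$ to $D$. Hence $D=v_c\xi^2/\pi+O(T^2)$, and from here on $D$
means this ground-state value in low-temperature formulas.

For the term $a=c$ of Eq.~(\ref{ghd}) the Sommerfeld expansion suffices,
provided that the temperature dependence of $\epsilon_c$ is kept. Up to
$O(T^3)$, and with all functions evaluated at $k=Q$,
\[
\alpha_c=\frac{\pi T}{3}\frac{(w_c\xi_c)'}{\epsilon_c'}
-\frac{v_c\xi}{\pi}\,\partial_T\epsilon_c ,\qquad
\partial_T\epsilon_c=-\frac{\pi^2T}{3\epsilon_c'}L^+\cos Q-f_+\,\partial_T\phi .
\]
The second equation follows from Eqs.~(\ref{tbac}) and (\ref{phi}). Indeed,
$\partial_T\epsilon_c^-$ is $\nu_c\partial_T\epsilon_c$ minus the entropy of the
mode $k$, whose integral around each Fermi point is
$\pi^2T/(3\epsilon_c')$. Therefore
\begin{equation}
\alpha_c=\frac{\pi T}{3}\frac{A}{\epsilon_c'}
+\frac{\xi f_+v_c}{\pi}\,\partial_T\phi,\qquad
A=(w_c\xi_c)'+v_c\xi L^+\cos Q .
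\label{ac}
\end{equation}
The quantity $A$ is a density derivative. Moving the limits $\pm Q$ changes
$\ln\epsilon_c'$, $\ln\rho$, and $\ln\xi_c$ at the Fermi point at the rates
$L^-\cos Q$, $L^+\cos Q$, and $L^+\cos Q$. Thus
$d(v_c\xi)/dQ=(w_c\xi_c)'+v_c\xi L^-\cos Q$. By Eq.~(\ref{flow}),
$d\xi/dQ=\xi(L^+-L^-)\cos Q$. It follows that $\pi\,dD/dQ=\xi A$, or
$A/\epsilon_c'=v_c^{-1}dD/dn$.

It remains to identify $\partial_T\phi$. The term (\ref{phi}) shifts the grand
potential by $-P\phi$, so the entropy per site is $s_c+s_s+O(T^3)$, with
$s_c=\pi T/(3v_c)$ and $s_s=P\,\partial_T\phi$. Adding Eqs.~(\ref{astr}) and
(\ref{ac}), we obtain
\begin{equation}
S=-\frac1e\left(s_c\,\frac{d\ln D}{dn}+\gamma\,s_s\right)+O(T^3),\qquad
\gamma=\frac{1}{\xi P}\left(f_+-\frac{v_s}{v_c}f_-\right).
\label{entropic}
\end{equation}
The logarithmic corrections of the spin sector are all contained in $s_s$. The
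total entropy is known to behave as $(\pi T/3)(v_c^{-1}+v_s^{-1})$
\cite{takahashi,book,fk}, and so
\begin{equation}
\boxed{\;\lim_{T\to0}\frac ST=-\frac{\pi}{3e}
\left\{\frac1{v_c}\frac{d\ln(v_c\xi^2)}{dn}
+\frac1{\xi P}\left(\frac{f_+}{v_s}-\frac{f_-}{v_c}\right)\right\}\;}
\label{main}
\end{equation}
for all $U>0$ and $0<n<1$. We call the two terms $S_c/T$ and $S_s/T$.

The continuum limit, $Q\to0$ at fixed $\theta Q$, tests Eq.~(\ref{main}) at
arbitrary coupling. There $2\pi\rho=\hat1$ and $\epsilon_c'=2\hat x$, so that
$v_c=2[x]/\xi$ and $P=\xi f_-/(\pi\theta)$. Equation (\ref{flow}) gives $D=2n$.
It also shows that
$\xi(v_cf_+-v_sf_-)=2[x]f_+-\theta\int\hat x\sinh\theta x\,dx$ has derivative
$2\xi f_+$, and hence equals $2\xi f_-/\theta$. Thus $\gamma=2/D=1/n$ and
$S=-(s_c+s_s)/(en)$, as Galilean invariance requires \cite{yin}.

We next prove two statements about signs:
\begin{equation}
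\gamma>0\quad\text{for all }U>0,\ 0<n<1;\qquad
\lim_{T\to0}S/T<0\quad\text{for all }U>0,\ 0<n\leq\tfrac12 .
\label{signs}
\end{equation}
Positivity of $[\ee^{\pm\theta x}]$ gives $|f_-|<f_+$, but this is not enough,
since $v_s/v_c$ diverges at half filling.

Suppose first that $Q<\pi/2$. With $x=\sin k$ and $p=(1-x^2)^{-1/2}$, the
Lieb-Wu equations read $2\pi\rho/\cos k=\hat p$ and
$\epsilon_c'/\cos k=2\widehat{xp}$. Hence $v_c=2[xp]/[p]$ and $|v_c|\leq2b$.
Equation (\ref{flow}) gives
\[
\frac{dv_c}{db}=\frac{[(2-v_cx)p^3]}{[p]}-4\ell v_c .
\]
The first term is at least 1, because $(2-v_cx)p^2\geq2/(1+|x|)\geq1$. The
kernel $L$ is bounded by the resolvent of $R$ on the whole line, whose Fourier
transform is $\ee^{-2u|\omega|}$. This gives
$0<\ell\leq u/\{2\pi(b^2+u^2)\}\leq1/(4\pi b)$, and so
$dv_c/db\geq1-2/\pi>0$. As $d\xi/db=2\ell\xi>0$, we have $dD/dn>0$. Equation
(\ref{flow}) also gives $dP/db=[p]f_+/\pi$ and $d(Pv_s)/db=[p]v_cf_-/\pi$. Thus
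$v_s$ is an average, with positive weights, of $v_cf_-/f_+$ over smaller values
of $b$. Therefore $|v_s|<v_c$ and $\gamma>0$. Letting $Q\to\pi/2$ preserves
$|v_s|<v_c$ and $dD/dn\geq0$. Finally, $\rho\geq1/2\pi$ on the Fermi sea when
$Q\leq\pi/2$, so this range covers all $n\leq1/2$.

Suppose now that $Q>\pi/2$. The empty pseudomomenta, $Q<k<2\pi-Q$, are labeled
by $x=\sin k\in(-b,b)$. Write the integrals in the Lieb-Wu equations as
integrals over the full band minus integrals over this interval. One finds
$2\pi\rho/|\cos k|=\hat r$ and $\epsilon_c'/|\cos k|=\hat y$, where, in terms of
Bessel functions,
\begin{align}
r(x)&=\int_0^\infty\!d\omega\,J_0(\omega)\tanh u\omega\,\cos\omega x
=\frac{4\theta}{\pi}\sum_{j\geq0}K_0(\theta_j)\cosh\theta_jx,\nonumber\\
y(x)&=2\int_0^\infty\!d\omega\,J_1(\omega)\tanh u\omega\,\sin\omega x
=\frac{8\theta}{\pi}\sum_{j\geq0}K_1(\theta_j)\sinh\theta_jx,
\label{holes}
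\end{align}
and $\theta_j=(2j+1)\theta$. The series follow from the partial fractions of
$\tanh u\omega$ \cite{gr}. By Eq.~(\ref{flow}), the ratios
$\tau_j=[\sinh\theta_jx]/[\cosh\theta_jx]$ obey
\begin{equation}
\frac{d\tau_j}{db}=\theta_j(1-\tau_j^2)-4\ell\,\tau_j,\qquad \tau_j|_{b=0}=0 .
\label{riccati}
\end{equation}
Since $|\tau_j|<1$, the right-hand side increases with $\theta_j$, and so
$\tau_j\geq\tau_0=f_-/f_+>0$. Together with $K_1>K_0$ this gives
$v_c=[y]/[r]>2\tau_0$. On the other hand, the symmetry of $R$ lets us rewrite
Eq.~(\ref{vel}) as
\[
v_s=\int_{-Q}^{Q}dk\,2\sin k\;\widehat{\sinh\theta x}\Big/
\int_{-Q}^{Q}dk\;\widehat{\cosh\theta x}\;<\;2 .
\]
Hence $v_c>\tau_0v_s$, which completes the proof of (\ref{signs}).

Close to half filling, $b\to0$. Put $r_0=r(0)$ and let $m^*=r_0^2/y'(0)$ be the
holon mass. Up to relative errors $O(b^2)$ we may replace $R$ by
$R(0)=2\ln2/(\pi U)$. Then $[r]=\xi r_0$, $[y]=y'(0)b$, $\delta=b\xi r_0/\pi$,
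and $\xi=1+2bR(0)\xi$. It follows that $D=\delta/m^*+O(\delta^3)$, and
Eq.~(\ref{main}) becomes
\begin{equation}
\frac{S_c}{T}=\frac{m^*}{3e\,\delta^2}
\left(1+\frac{8\ln2}{Ur_0}\,\delta+O(\delta^2)\right),\qquad
\frac{S_s}{T}\to-\frac{\pi}{6e}
\left(\frac1{I_1(\theta)}-\frac{2\theta m^*}{r_0I_0(\theta)}\right).
\label{mott}
\end{equation}
Here we used $P\to I_0(\theta)$ and $v_s\to2I_1(\theta)/I_0(\theta)$. The
leading term of $S_c$ is that of Refs.~\cite{schulz,stafford}, while $S_s$ is
exactly twice Eq.~(11) of Ref.~\cite{stafford}. The slope is positive for small
$\delta$. In view of (\ref{signs}), it changes sign at some
$0<\delta_0<1/2$ for every $U>0$.

At weak coupling the zero lies in the range $\theta\to\infty$ with
$\theta\delta$ fixed. The two ends of the interval in Eq.~(\ref{dress}) then
decouple to leading order, and the Wiener-Hopf method applies \cite{fk,book}.
For $z\geq0$ it gives
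\[
[\ee^{z\theta x}]\simeq\frac{\sqrt{2\pi}\,\{z/(2\ee)\}^{z/2}}
{\Gamma(\frac12+\frac z2)}\,\ee^{z\theta b},
\]
and in particular $\xi\simeq\sqrt2$. The ends communicate through the tail
$R(x)\simeq1/(4\theta x^2)$, with a factor $\xi$ from each end, so that
$\ell\simeq\xi^2R(2b)$. With $\eta=\ee^{-2\theta(1-b)}$, Eqs.~(\ref{X}) and
(\ref{holes}) give
\[
\delta=\int_{-b}^b\frac{\hat r\,dx}{2\pi}\simeq\frac4{\pi^2}K_0(\theta)\,\xi f_-
\simeq\frac2\pi\sqrt{\frac{\eta}{\ee\,\theta}} .
\]
Thus $\eta=O(1/\theta)$, $b\to1$, $\ell\simeq1/(8\theta)$, and
$d\delta/db\simeq\theta\delta$. The $j$th terms of $[r]$ and $[y]$ have relative
weight $O(\eta^j)$, and for $j=1$ the weight is
$W\simeq3\eta/(2\ee)\simeq3\pi^2\theta\delta^2/8$. Equation (\ref{riccati})
gives $1-\tau_j\simeq2\ell/\theta_j$, and
$K_1(\theta_j)/K_0(\theta_j)\simeq1+1/(2\theta_j)$. From Eq.~(\ref{flow}),
therefore,
\[
\frac{d\ln D}{db}=\frac{[y']}{[y]}-\frac{[r']}{[r]}\simeq4\ell-\frac{2W}{3},
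\qquad\text{or}\qquad
\frac{d\ln D}{dn}\simeq\frac{\pi^2\delta}{4}-\frac1{2\theta^2\delta}.
\]
The holes change $P$ by a relative amount $O(\eta)$ and $v_s$ by
$O(\eta/\theta)$. Hence $P\simeq I_0(\theta)$ and $v_s\simeq2-1/\theta$, whereas
$v_c\simeq2+1/\theta$. With $I_0K_0\simeq1/(2\theta)$ we find
$\gamma\simeq\pi^2\delta/4$, and
\begin{equation}
\lim_{T\to0}\frac ST\simeq-\frac{\pi}{12e}
\left(\pi^2\delta-\frac{U^2}{4\pi^2\delta}\right),\qquad
\delta_0\simeq\frac{U}{2\pi^2}.
\label{weak}
\end{equation}
The first term is Mott's formula for the free band, which is a second check of
Eq.~(\ref{main}). Holons and spinons each supply half of it.

At strong coupling, $\theta\to0$, we have $\xi,f_+\to1$, $P\to n$, and
$f_-v_s/v_c=O(\theta^2)$, so that $\gamma\to1/n$. Moreover $v_c\to2\sin\pi n$
and $nv_s\to\pi\tilde J/2$. Here $\tilde J=J\{n-\sin(2\pi n)/2\pi\}$, with
$J=4/U$, is the exchange constant of the squeezed spin chain \cite{os}. Hence
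\begin{equation}
\lim_{T\to0}\frac ST\simeq-\frac1e
\left(\frac{\pi^2\cos\pi n}{6\sin^2\pi n}+\frac{2}{3\tilde J}\right),\qquad
\delta_0\simeq\frac1{\sqrt U}.
\label{strong}
\end{equation}
The holon term agrees with Eq.~(12) of Ref.~\cite{stafford}. The spinon term
there is proportional to $dv_s/dn$ and is positive at low density, where it
dominates. This conflicts with Galilean invariance as well as with
(\ref{signs}). The difference arises because the energy of the thermal spinons
depends on the holon distribution. That calculation includes this dependence in
the chemical potential, but not in the energy current of the holons.

The same method gives the whole temperature dependence at strong coupling. Let
$U\to\infty$ at fixed $n$, with $T$ bounded and $T/J$ arbitrary. In the sources
of Eqs.~(\ref{tbas}) and (\ref{linear}) we may replace $G(\Lambda-\sin k)$ by
$G(\Lambda)$ with relative error $O(\theta^2)$, since the term odd in $k$
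integrates to zero. The sources of $\rho_m$ and $\xi_m$ are again proportional,
and
\[
d=-\frac{\pi\tilde J}{2}\sech\theta\Lambda,\qquad
\tilde J\simeq J\int_{-\pi}^{\pi}\frac{dk}{\pi}\,\nu_c\sin^2k .
\]
Equation (\ref{sumrule}) now gives $\alpha_{\rm str}=O(\theta^2)$, and the
strings are likewise negligible in $D$. Equation (\ref{tbas}) has become the TBA
equation of a Heisenberg chain with exchange $\tilde J$, whose free energy per
spin is $F_H=-\tilde J\ln2-\int G\,\epsilon_1^+d\Lambda$ \cite{heis}. Equation
(\ref{tbac}) reduces to $\epsilon_c=-2\cos k-\mu+F_H$. The derivatives of
$\tilde J$ with respect to $\mu$ and $T$ are $O(1/U)$. To this accuracy
$\rho_c=1/2\pi$, $\xi_c=1$, and $\partial_T\epsilon_c=-s_H$, where $s_H$ is the
entropy per spin of the Heisenberg chain. For $h=0$, Eq.~(\ref{ghd}) then yields
\begin{equation}
S=-\frac1e\left(s_H(T/\tilde J)
+\frac{\int dk\,\nu_c(1-\nu_c)\,(\epsilon_c/T)\sin^2k}
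{\int dk\,\nu_c(1-\nu_c)\sin^2k}\right)+O(1/U),
\label{cross}
\end{equation}
where $\epsilon_c$ and $\nu_c$ describe free spinless fermions of density $n$.
The spin term falls monotonically from $0$ to $-(\ln2)/e$ as $T$ passes through
$\tilde J$, and it dominates for $T\ll1$. There is thus no positive
low-temperature peak at any fixed $n<1$. For $T\gg J$, Eq.~(\ref{cross}) becomes
the free-spin result \cite{beni}. For $T\gg1$ it gives the Heikes value
$-(1/e)\ln(2\delta/n)$.

We turn finally to the magnetic field. Equation (\ref{entropic}) holds for any
fixed $h/T$, and the leading term of $s_s$ does not depend on this ratio. There
is consequently no term of order $h^2/T$ in $S$, apart from logarithmically
suppressed ones, in contrast to Eq.~(13) of Ref.~\cite{stafford}.

For $T\to0$ at fixed $h>0$, in the partially polarized metal, only the species
$a=c,1$ remain, with Fermi points $\pm Q_a$. In the variables $x_c=\sin k$ and
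$x_1=\Lambda$ the dressing equations have the form (\ref{dress}) with a
symmetric matrix kernel \cite{fk}. Its $cc$, $c1$, and $11$ entries have Fourier
transforms $0$, $\ee^{-u|\omega|}$, and $-\ee^{-2u|\omega|}$. Let $L^\pm_{aa'}$
be the matrix analog of $L^\pm$, and let $g_c=\cos Q_c$, $g_1=1$. Let
$(n_1,n_2)=(n,n_\uparrow-n_\downarrow)$, $(\mu_1,\mu_2)=(\mu,h)$, and
$Z_{ia}=-\partial\epsilon_a/\partial\mu_i$ at $Q_a$. Then
$\partial n_i/\partial Q_a=2\rho_aZ_{ia}$. The ground-state Drude and
susceptibility matrices are ${\cal D}=ZvZ^{\sf T}/\pi$ and
$\chi=Zv^{-1}Z^{\sf T}/\pi$, where $v$ is the diagonal matrix of the Fermi
velocities $v_a$ \cite{luo,yin}. The expansion that led to Eq.~(\ref{ac}) now
gives
\[
\alpha\simeq\frac{\pi T}{3}\sum_a\frac{A_a}{\epsilon_a'},\qquad
A_a=(w_a\xi_a)'+g_a\sum_{a'}L^+_{aa'}v_{a'}\xi_{a'} .
\]
Differentiating the dressing equations as before, we find
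\[
\frac{\partial Z_{ia'}}{\partial Q_a}
=g_a\Bigl(L^+_{aa'}Z_{ia}-\delta_{aa'}\sum_{a''}L^-_{aa''}Z_{ia''}\Bigr),\qquad
\frac{\partial(v_a\xi_a)}{\partial Q_a}=(w_a\xi_a)'+g_aL^-_{aa}v_a\xi_a .
\]
Since $\pi{\cal D}_{i1}=\sum_{a'}Z_{ia'}v_{a'}\xi_{a'}$, the terms in $L^-$
cancel from $\pi\sum_i(Z^{-1})_{ai}\,\partial{\cal D}_{i1}/\partial Q_a$, which
equals $A_a$. Thus $A_a=2\pi\rho_a(Z^{-1}MZ)_{aa}$, where
$M_{ij}=\partial{\cal D}_{i1}/\partial n_j$. Using
${\cal D}\chi^{-1}=Zv^2Z^{-1}$, we arrive at
\begin{equation}
\lim_{T\to0}\frac ST=-\frac{\pi}{3e\,{\cal D}_{11}}
\Tr\bigl\{({\cal D}\chi^{-1})^{-1/2}M\bigr\}.
\label{trace}
\end{equation}
No Bethe-ansatz function appears in this generalization of Mott's formula. It
requires only the ground-state energy as a function of the two densities and the
two conjugate fluxes.

These results bear on the comparison with experiment made in
Ref.~\cite{stafford}. The large hole-like thermopower of the lightly doped Mott
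insulator is confirmed, but it occupies a range of doping that shrinks to zero
at both weak and strong coupling. The positive peaks observed in cuprates and
organic conductors cannot be attributed to the spinons of a clean Hubbard chain.
In particular, the quarter-filled chain has a negative slope for every $U$,
consistent with the negative $S$ found for $n\leq0.6$ at higher temperatures
\cite{zp}. Impurities, phonons, and interchain hopping are outside our
treatment, and their relaxation rates would enter $S$. We have also not shown
that the zero $\delta_0$ is unique, although Eq.~(\ref{main}) reduces that
question to one about linear integral equations.

\end{document}
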